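\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\fA}{\mathbf A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sP}{\mathsf P}
\newcommand{\sd}{\mathsf d}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
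\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Integral points on partial one-sided compactifications]
{The distribution of integral points on partial one-sided compactifications of simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for the number of $(D,S)$-integral points of bounded log anticanonical height on a one-sided equivariant compactification of a simply connected almost simple group. Here $D$ is a part of the boundary, and Campana conditions may be imposed on the rest. We assume that $D$ has a real point, that the log anticanonical divisor has positive boundary coefficients, and that the components outside $D$ are stably rational. Without the last assumption we obtain the order of magnitude whenever the predicted constant is nonzero. The proof combines Ratner's theorem and the subspace theorem with a zero-one law for short vectors in polynomial families of lattices.
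\end{abstract}

\maketitle

\section*{Introduction}

Two kinds of methods are used to count integral points on semisimple groups and their homogeneous spaces. The spectral and ergodic methods of \cite{DRS93}, \cite{EM93}, \cite{EMS96}, \cite{BO12} and \cite{Zh24} count points that are integral with respect to the entire boundary. Height zeta functions allow one to remove only a part $D$ of the boundary, or to impose Campana conditions (\cite{TBT13}, \cite{Ch19}, \cite{CLTT}), but these works need both the left and the right action to extend to the compactification. Tanimoto and Tanis \cite{TT15} drew attention to this gap. They studied one-sided compactifications with $D$ the whole boundary, their main example being the $\SL_2$-orbit closure of a binary form. The opposite case $D=\emptyset$ has just been settled by Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT26}.

In this paper we treat intermediate divisors $D$. A typical point is then very close to the boundary at the places of $S$, and it also meets the boundary at large primes that vary with the point. The two effects have to be controlled together.

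Here is the setting. Let $G$ be a simply connected, almost $\bQ$-simple group over $\bQ$; restrictions of scalars from number fields are allowed. Let $X$ be a smooth projective compactification of $G$ to which the left action extends. We assume that the boundary $X\setminus G$ has strict normal crossings over $\bar\bQ$, and we write $D_\alpha$ for its irreducible components over $\bQ$. An invariant top form $\omega$ on $G$ has divisor $-\sum\kappa_\alpha D_\alpha$ with $\kappa_\alpha\geq1$ (\cite[Lemma 1.2]{TTT26}). Choose multiplicities $m_\alpha\in\{1,2,\dots,\infty\}$ and put
$$
\cF=\{\alpha\mid m_\alpha<\infty\},\qquad D=\bigcup_{\alpha\notin\cF}D_\alpha .
$$
Let $S$ be a finite set of places containing $\infty$. We count the $\gamma\in G(\bQ)$ which, at each prime outside $S$, meet every geometric component of every $D_\alpha$ either not at all or with multiplicity at least $m_\alpha$. If all $m_\alpha$ are $1$ or $\infty$, these are the $(D,S)$-integral points. In general they are Campana points (cf.\ \cite{PSTV21}). We assume that the condition at each prime can be met by a $p$-adic point. Let $\sH$ be a height for the log anticanonical divisor
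$$
-K_X-\sum_\alpha\Bigl(1-\frac1{m_\alpha}\Bigr)D_\alpha=\sum_\alpha\lambda_\alpha D_\alpha,\qquad \lambda_\alpha=\kappa_\alpha-1+\frac1{m_\alpha}.
$$
For an open subset $G^\circ\subset G$, let $N(G^\circ,T)$ be the number of these points in $G^\circ$ with $\sH\leq T$. For rational points the answer is known.

\begin{theo}{\cite[Theorem 1]{TTT26}}
If all $m_\alpha=1$, then $N(G,T)\sim cT(\log T)^{\rk\Pic X-1}$, where $c$ is Peyre's constant.
\end{theo}

As the introduction of \cite{TTT26} explains, this gives only a weak upper bound for integral and Campana points, whose leading term is left open there. Our main result is the following.

\begin{theo}
\label{theo:main}
Suppose that $D(\bR)\neq\emptyset$ and that all $\lambda_\alpha>0$. Put
$$
b=\rk\Pic(X\setminus D)+\sum_{v\in S}b_v,\qquad c_X=\sum_{\fA}\alpha(\fA)\tau(\fA).
$$
Here $b_v$ is the largest number of vertices of a face of the analytic Clemens complex of $D$ at $v$, and $\fA$ runs over the tuples of such largest faces. There is a proper closed subset $\mathcal Y\subset G$ such that the following holds for every dense open $G^\circ\subset G\setminus\mathcal Y$.
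\begin{enumerate}
\item Suppose that
\begin{equation}
\tag{R}
\begin{gathered}
\text{for $\alpha\in\cF$, the geometric components of $D_\alpha$}\\
\text{are stably rational over their fields of definition.}
\end{gathered}
\end{equation}
Then $N(G^\circ,T)=(c_X+o(1))\,T(\log T)^{b-1}$.
\item In general $N(G^\circ,T)\ll T(\log T)^{b-1}$. If $c_X>0$, then $N(G^\circ,T)\gg T(\log T)^{b-1}$.
\end{enumerate}
\end{theo}

The number $\tau(\fA)>0$ is a Tamagawa volume, and $\alpha(\fA)$ is an effective cone constant. They are defined in Sections~\ref{sec:volume} and~\ref{sec:heights}. Thus the formula has the shape proposed by Chambert-Loir--Tschinkel, Wilsch and Santens (\cite{CT10}, \cite{Wi22}, \cite{Sa23}). The positivity of the $\lambda_\alpha$ is the hypothesis on the height made in \cite[Section 5]{TT15}. Condition (R) holds for every compactification of $\SL_2$. We have not been able to remove (R) from the asymptotic formula in general, and our method does not apply when $D(\bR)=\emptyset$.

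The height is regular only under left translations. So mixing does not apply, and one has to show directly that the image of a height ball equidistributes in $G(\bA)/G(\bQ)$. As in \cite{TTT26}, a positive proportion of the ball may escape into the cusp, and the main task is to bound the depth of the remainder. In \cite{TTT26} this is done with a height inequality of Vojta type, which we do not use.

We first treat adeles that meet the boundary only at primes below $T^\eta$. For these we combine the flag argument of Kleinbock and Margulis \cite{KM98} with the subspace theorem, in the spirit of \cite{FW94} and \cite{BdS24}. A single large prime offers no intermediate scales, so that argument breaks down for the other adeles. We reach them through the following zero-one law.

\begin{theo}
\label{theo:spreading}
Let $k,n,e,A$ be positive integers and $\epsilon>0$. There is $\delta>0$ such that the following holds for all large $T$. Let $\mathcal B\subset\bZ^k$ be a product of intervals of length at least $T^{1/A}$. Let $M(a)$ and $\Phi(a)$ be matrices with $n$ columns whose entries are real polynomials in $a$ of degree at most $e$. Suppose that for at least $T^{-\delta}\#\mathcal B$ points $a\in\mathcal B$ there is $x\in\bZ^n$ with
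$$
0<\|x\|\leq T^A,\qquad M(a)x=0,\qquad\|\Phi(a)x\|\leq1 .
$$
Then for all but $T^{-\delta}\#\mathcal B$ points $a\in\mathcal B$ there is a nonzero $x\in\bZ^n$ with $M(a)x=0$ and $\|\Phi(a)x\|\leq T^\epsilon$.
\end{theo}

Nothing is assumed about the coefficients of $M$ and $\Phi$. Finally, near $D(\bR)$ the height ball is swept out by curves that follow long unipotent orbits, a phenomenon exploited by Shah in \cite{Sh09}. Our bound for short vectors is what is needed to apply Ratner's theorem to these orbits.

The paper is organized as follows. Section~\ref{sec:heights} introduces the heights, the local measures and the constants $\alpha(\fA)$. Section~\ref{sec:flows} reduces equidistribution to a bound for short vectors. That bound and Theorem~\ref{theo:spreading} are proved in Section~\ref{sec:short}. In Section~\ref{sec:volume} we compute volumes and prove Theorem~\ref{theo:main}. Section~\ref{sec:general} treats other line bundles and returns to binary forms.

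\section{Height functions}
\label{sec:heights}

Throughout, $\ell=\log T$, $d=\dim G$, and $\fg$ is the Lie algebra of $G$. The letters $c,C$ denote positive constants that may change from line to line.

Fix a flat projective model of $X$ over $\bZ$ and adelic metrics on the line bundles $\mathcal O(D_\alpha)$. These are continuous at $\infty$, locally constant at the finite places, and induced by the model at almost all of them. If $s_\alpha$ is the canonical section, we put
$$
\sH_v=\prod_\alpha\|s_\alpha\|_v^{-\lambda_\alpha},\qquad\sH=\prod_v\sH_v .
$$
The index $i$ refers to an irreducible component $D_i$ of the boundary over $\bQ_v$. It inherits numbers $\kappa_i,\lambda_i,m_i$, and we let $f_i$ be the number of its geometric components. For $v\in S$ we metrize $\mathcal O(D_i)$ as well, and define
$$
t_i(g)=-\log\|s_i(g_v)\|_v,\qquad t_\alpha(g)=-\sum_{p\notin S}\log\|s_\alpha(g_p)\|_p\quad(\alpha\in\cF).
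$$

For $p\notin S$, let $\cC_p$ be the set of $g\in G(\bQ_p)$ whose intersection multiplicity with the closure of each $D_i$ is either $0$ or at least $f_im_i$. Put $\cC_v=G(\bQ_v)$ for $v\in S$, and $\cC=G(\bA)\cap\prod_v\cC_v$. The points we count are those of $G(\bQ)\cap\cC$. We use the Tamagawa measure $\mathrm dg=\prod|\omega|_v$, for which $G(\bA)/G(\bQ)$ has volume one (\cite[Section 5.3]{PR94}). Let $\mu_v$ be the restriction of $\sH_v^{-1}|\omega|_v$ to $\cC_v$, and let $\mu=\prod\mu_v$.

\begin{lemm}
\label{lemm:invariant}
There is a compact open subgroup $\sK\subset G(\bA_f)$ whose left action preserves $\cC$, $\sH$ and all $t_i,t_\alpha$. As $k\ra1$ in $G(\bR)$, the differences $t_i(kg)-t_i(g)$ and $\log\sH(kg)-\log\sH(g)$ tend to zero uniformly in $g$. If $\mathcal U$ is a compact neighborhood of $1$ in $G(\bA)$, then $\#(G(\bQ)\cap E)\ll\vol(\mathcal UE)$ for all Borel sets $E$.
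\end{lemm}

\begin{proof}
The connected group $G$ preserves each $D_i$. So $\|s_i(kx)\|_v/\|s_i(x)\|_v$ extends to a positive continuous function on $G(\bQ_v)\times X(\bQ_v)$, which is locally constant if $v$ is finite. The same applies to $s_\alpha$ and to intersection multiplicities. Since $X(\bQ_v)$ is compact and the action extends to the model at almost all primes, the first two assertions follow. The last holds because $G(\bQ)$ is discrete.
\end{proof}

\subsection{The places in $S$}
Let $v\in S$. Around a point of $X(\bQ_v)$ there are analytic coordinates $(x_i,y)$, where $i$ runs over the components through the point, $x_i$ lies in an extension of $\bQ_v$ of degree $f_i$, and $D_i$ is cut out by the norm of $x_i$ (\cite[Section 3]{CT10}). We choose coordinates given by algebraic functions with algebraic coefficients. If $|x_i|$ denotes the absolute value of the norm, then
\begin{equation}
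\label{eq:chart}
\mathrm d\mu_v=\varrho(x,y)\prod_i|x_i|^{\lambda_i-\kappa_i+1}\rd^\times x_i\rd y,\qquad t_i=-\log|x_i|+O(1),
\end{equation}
with $\varrho$ positive and continuous. The exponent is $0$ on the components of $D$ and positive on the others.

A face at $v$ is a pair $(A,Z)$. Here $A$ is a set of components of $D$ over $\bQ_v$, and $Z$ is an irreducible component of the intersection of all their geometric components, with $Z(\bQ_v)\neq\emptyset$. Let $b_v$ be the maximum of $\#A$; by assumption $b_\infty\geq1$. From now on a \emph{face} is a tuple $\fA=(A_v,Z_v)_{v\in S}$ with $\#A_v=b_v$. Its index set $I=\cF\sqcup\bigsqcup_vA_v$ has $b$ elements, because $G$ has trivial Picard group and no characters.

For $u\in\bR_{>0}^I$, let $\ord_{Z_v,u}$ be the monomial valuation along $Z_v$ that has the value $u_i/f_i$ on each geometric component of $D_i$, $i\in A_v$. For $0\neq f\in\bQ[G]$ put
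$$
\nu_u(f)=-\sum_{v\in S}\ord_{Z_v,u}(f)-\sum_{\alpha\in\cF}u_\alpha\ord_{D_\alpha}(f).
$$
This is a continuous, homogeneous and piecewise linear function of $u$. It does not change when $f$ is translated on the left.

\begin{defi}
Let $\Sigma_\fA=\{u\in\bR_{>0}^I\mid\sum_{i\in I}\lambda_iu_i=1\}$, with the quotient measure $\sigma=\mathrm du/\mathrm d(\sum\lambda_iu_i)$. We set
$$
\alpha(\fA)=\sigma\{u\in\Sigma_\fA\mid\nu_u(f)>0\text{ for all nonconstant }f\in\bQ[G]\}.
$$
\end{defi}

If the closure of $\{f=0\}$ contains no $Z_v$, then $\nu_u(f)$ is the pairing of $u$ with the class of this divisor. So these inequalities describe the dual of the effective cone attached to a face in \cite{Wi22} and \cite{Sa23}, with a correction for divisors that contain a stratum.

For a vector $w\neq0$ in a rational representation of $G$, we define $\nu_u(w)$ by the same formula, taking each order to be the minimum over the coordinates of $g\mapsto gw$. We write $\nu_\alpha(w)=-\ord_{D_\alpha}(gw)$. In a given representation only finitely many functions $u\mapsto\nu_u(w)$ occur. Indeed, the Laurent coefficients of $gw$ at a point of $Z_v$ are linear forms in $w$. By the Hilbert basis theorem, finitely many of them have the property that every other one is a combination of those among them with smaller exponents.

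Let $V$ be the sum of the nontrivial irreducible $\bQ$-subrepresentations of $\bigwedge^\bullet\fg$, and let $n=\dim V$. A function of vectors is applied to a subspace $W\subset V$ through a Pl\"ucker vector. Subspaces are always defined over $\bQ$.

\begin{defi}
A point $u\in\bR_{>0}^I$ is \emph{stable} if $\nu_u(W)>0$ for every subspace $W\subset V$ that is not $G$-invariant.
\end{defi}

The stable points form an open cone. We shall see in Section~\ref{sec:volume} that $\alpha(\fA)$ is the measure of the stable part of $\Sigma_\fA$. In particular, $c_X>0$ if some $D_\alpha$ with $\alpha\in\cF$ is a pole of every nonconstant regular function on $G$.

\subsection{The places outside $S$}
For $\alpha\in\cF$ choose a geometric component of $D_\alpha$, with field of definition $F_\alpha$, and a dense open subset $D_\alpha^\circ$ of it that meets no other component. Let $\fp$ be a sufficiently large prime of $F_\alpha$ of prime norm $p$, so that $F_{\alpha,\fp}=\bQ_p$. Let $C_\fp$ be the set of $g\in G(\bQ_p)$ that reduce into $D_\alpha^\circ$ and meet it with multiplicity exactly $m_\alpha$.

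At a good prime, the points with contact orders $n_j$ along the geometric components have $\mu_p$-measure $\ll\prod_jp^{-n_j(\lambda_j-\kappa_j+1)}$. Together with the Lang--Weil estimate, this gives
\begin{equation}
\label{eq:local}
\mu_p(G(\bZ_p))=1+O(p^{-2}),\qquad\mu_p(C_\fp)=p^{-1}+O(p^{-3/2}),\qquad\int_{\mathrm{rest}}\sH_p^{\,c}\rd\mu_p\ll p^{-1-c}.
\end{equation}
Let $\sP_T$ be the product of the probability measures $\mu_p/\mu_p(\cC_p)$ over $p\leq T^C$, $p\notin S$. We take $C$ so large that all adeles considered below are integral at the larger primes. On such adeles $\mu^S=\prod_{p\notin S}\mu_p$ is comparable to $\ell^{\#\cF}\sP_T$, by Mertens' theorem.

Call a prime outside $S$ \emph{large} if it exceeds $2^{\lceil\sqrt\ell\rceil}$, and \emph{small} otherwise. We say that $g^S=(g_p)_{p\notin S}$ is \emph{regular} if
\begin{itemize}
\item the sum of $\log\sH_p(g_p)$ over the small primes is at most $\ell^{3/4}$;
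\item at each large prime, $g_p$ lies in $G(\bZ_p)$ or in some $C_\fp$;
\item the second case occurs at most once in each dyadic interval $(Q,2Q]$.
\end{itemize}
By \eqref{eq:local}, the sum in the first condition has mean $O(\sqrt\ell)$, and the other two conditions fail with probability $O(\ell^{-1/2})$. So $g^S$ is regular with probability $1-o(1)$.

The \emph{pattern} of a regular $g^S$ is the list of pairs $(\alpha,Q)$ of its large primes $\fp$. Given the pattern, the pairs $(\fp,g_p)$ are independent, each value of $\fp$ has probability $O(\ell/Q)$, and the reduction of $g_p$ is uniform in $D_\alpha^\circ(\bF_p)$. If $t_\alpha=O(\ell)$ for all $\alpha$, the pattern has $O(\sqrt\ell)$ entries and
\begin{equation}
\label{eq:pattern}
t_\alpha=m_\alpha\sum_{(\alpha,Q)}\log Q+O(\ell^{3/4}).
\end{equation}
We call $g^S$ \emph{$\eta$-smooth} if $g_p\in G(\bZ_p)$ for all $p>T^\eta$.

\section{The method of unipotent flows}
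\label{sec:flows}

Fix a face $\fA$ and a compact set $\Omega\subset\bR_{>0}^I$ of stable points. For $v\in S$, take a chart around a point of $Z_v(\bQ_v)$ that lies on no boundary component outside $A_v$. Write $x_i=\pi_i\theta_i$ with $\pi_i\in\bQ_v^\times$, and let $z_v=(\theta,y)$ range over a fixed small closed cube $B_v\subset\bQ_v^d$ on which no $\theta_i$ vanishes. For fixed $\pi$, we call the resulting family $g_S(z)$, $z\in\prod B_v$, a \emph{box}. On it $t_i=-f_i\log|\pi_i|_v+O(1)$, and we shall ignore the bounded term.

We give the pairs $(z,g^S)$ the product of the uniform probability measure and $\sP_T$. In this section and the next \emph{we only consider pairs with} $t/\ell\in\Omega$, where $t=(t_i)_{i\in I}$. A set is \emph{negligible} if its probability is $O(\ell^{-k})$ for every $k$, uniformly in $\pi$.

The matrix coefficients of $g_v$, their derivatives in $z_v$, and products of these have Laurent expansions $\sum_j\pi^jF_j(z_v)$. Here $j\in\bZ^{A_v}$ is bounded below, and the $F_j$ are algebraic functions, analytic near $B_v$. Since $|\pi_i|_v\leq T^{-c}$, finitely many terms approximate such a series and its derivatives to within any fixed power of $1/T$. We may therefore work in a finite-dimensional space of analytic functions that does not depend on $\pi$.

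After replacing $B_v$ by finitely many smaller cubes, every vector $F$ with coordinates in this space satisfies
\begin{equation}
\label{eq:good}
\vol\Bigl\{z\in B'\ \Big|\ \|F(z)\|<\epsilon\sup_{B'}\|F\|\Bigr\}\leq C\epsilon^{c}\vol B'
\end{equation}
for all $\epsilon>0$ and all cubes $B'\subset B_v$ (\cite[Proposition 3.4]{KM98}, \cite[Theorem 4.3]{KT07}). Hence the mean of $\log\|F\|$ on $B'$ is $\log\sup_{B'}\|F\|+O(1)$. Now subdivide $B'$ into cubes that are about $T^\eta$ times shorter. Passing to any one of them lowers the mean by $O(\eta\ell)$. Passing to a random one lowers it by $O(\sqrt\ell)$, outside a negligible set.

\begin{lemm}
\label{lemm:unipotent}
There is $c_0>0$ with the following property. For each box there is a coordinate direction $\mathbf e$ of $z_\infty$, with derivation $\partial$, such that, on putting
$$
\xi=\partial g_\infty\cdot g_\infty^{-1},\qquad R=\sup_{B_\infty}\|\xi\|,\qquad h=T^{c_0}/R,
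$$
we have $h\leq T^{-c_0}$. For $z$ outside a negligible set, $\|\xi(z)\|\geq Re^{-\sqrt\ell}$, and there is a nilpotent $Y\in\fg(\bR)$ of norm one with $\bigl\|Y-\xi(z)/\|\xi(z)\|\bigr\|\leq T^{-c_0}$ and
$$
g_\infty(z+s\mathbf e)=(1+o(1))\exp\bigl(s\|\xi(z)\|Y\bigr)\,g_\infty(z)\qquad(0\leq s\leq h).
$$
\end{lemm}

\begin{proof}
The determinant of the $d$ vectors $\partial_jg_\infty\cdot g_\infty^{-1}$ is $\omega(\partial_1,\dots,\partial_d)$. Its size is comparable to $\exp\sum_{i\in A_\infty}(\kappa_i-1)t_i\geq T^c$. So $R\geq T^{c_1}$ for some direction and some $c_1>0$. The lower bound for $\|\xi(z)\|$ follows from \eqref{eq:good}.

We compute in a faithful representation. By finite dimensionality, $\partial^k\xi\ll_kR$. Hence
$$
\partial^kg_\infty\cdot g_\infty^{-1}=\xi^k+O_k(R^{k-1}).
$$
The left side is $O_k(T^C)$ with $C$ independent of $k$. Taking $k$ large gives $\|(\xi/\|\xi\|)^k\|\leq T^{-c_1/2}$ at $z$. By the {\L}ojasiewicz inequality on the unit sphere of $\fg(\bR)$, there is a nilpotent $Y$ of norm one within $T^{-c_2}$ of $\xi/\|\xi\|$, where $0<c_2<c_1/2$.

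Put $r=s\|\xi(z)\|\leq T^{c_0}$ and $k(r)=\exp(-rY)g_\infty(z+s\mathbf e)g_\infty(z)^{-1}$. If $c_0<c_1/2$, then
$$
k'(r)k(r)^{-1}=\mathrm{Ad}(\exp(-rY))\Bigl(\frac{\xi(z+s\mathbf e)}{\|\xi(z)\|}-Y\Bigr)\ll T^{Cc_0-c_2}.
$$
For $c_0$ small, $k(r)$ and its conjugate by $\exp(rY)$ are both $1+o(1)$.
\end{proof}

Fix a lattice $V(\bZ)$, which we may assume is preserved by $\sK$. It gives norms $\|\cdot\|_v$ on $V$ and its exterior powers, Euclidean at $\infty$. Put
$$
\Lambda_g=\{w\in V\mid\|g_pw\|_p\leq1\text{ for all }p\},\qquad\Phi_\infty=(g_\infty,\,h\,\partial g_\infty):V_\bR\ra V_\bR\oplus V_\bR .
$$
The following theorem is proved in Section~\ref{sec:short}.

\begin{theo}
\label{theo:short}
There are $\rho,\eta>0$ such that the following holds outside a negligible set. If $g^S$ is regular, and either \textnormal{(R)} holds or $g^S$ is $\eta$-smooth, then $\|\Phi_\infty w\|\geq T^\rho$ for all nonzero $w\in\Lambda_g$.
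\end{theo}

We combine it with the following form of the theorems of Ratner and Dani--Margulis. Let $\varphi$ be a continuous function of compact support on $\sK\backslash G(\bA)/G(\bQ)$.

\begin{prop}
\label{prop:ratner}
Let $g_k\in G(\bA)$, let $Y_k\in\fg(\bR)$ be nilpotent of norm one, and let $r_k\ra\infty$. Suppose that
$$
\min_{0\neq w\in\Lambda_{g_k}}\ \max_{0\leq r\leq r_k}\|\exp(rY_k)g_{k,\infty}w\|\ra\infty .
$$
Then $r_k^{-1}\int_0^{r_k}\varphi(\exp(rY_k)g_k)\rd r\ra\int\varphi\rd g$.
\end{prop}

\begin{proof}
By strong approximation the space is $G(\bR)/\Gamma$ with $\Gamma=G(\bQ)\cap\sK$. So we may assume that $g_k\in G(\bR)$, and also that $Y_k\ra Y$. Any limit of the orbit measures is invariant under $\exp(\bR Y)$.

We apply the nondivergence and linearization theorems of \cite{DM93}, in the form given for polynomial maps in \cite[Theorems 2.2 and 4.1]{Sh96}. They say that the limit has mass one and gives no mass to the singular set, unless there are a vector $p$ and elements $\gamma_k\in\Gamma$ such that $\exp(rY_k)g_k\gamma_kp$ is bounded on $[0,r_k]$, uniformly along a subsequence. Here $p\in\bigwedge^\bullet\fg$ represents the Lie algebra of a nontrivial proper subgroup. This subgroup is the unipotent radical of a rational parabolic subgroup or one of the subgroups in Ratner's theorem, and in both cases $p$ may be taken rational (\cite[Proposition 3.2]{Sh91}).

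As $G$ is almost $\bQ$-simple, $p$ is not invariant. So a fixed multiple of the projection of $\gamma_kp$ to $V$ is a nonzero element of $V(\bZ)$, and our hypothesis excludes this case. By Ratner's measure classification \cite{Ra91}, the limit is the Haar measure.
\end{proof}

\begin{coro}
\label{coro:equi}
Outside a negligible set, for $g^S$ as in Theorem~\ref{theo:short}, we have uniformly
$$
\frac1h\int_0^h\varphi\bigl(g_S(z+s\mathbf e),g^S\bigr)\rd s=\int\varphi\rd g+o(1).
$$
\end{coro}

\begin{proof}
Put $r_0=h\|\xi(z)\|$, so that $T^{c_0}e^{-\sqrt\ell}\leq r_0\leq T^{c_0}$. Since $\exp(rY)$ is a polynomial in $r$, Lemma~\ref{lemm:unipotent} gives
$$
\max_{0\leq r\leq r_0}\|\exp(rY)g_\infty w\|\gg\|g_\infty w\|+r_0\|Yg_\infty w\|\gg\|\Phi_\infty w\| .
$$
Now apply Theorem~\ref{theo:short}, Proposition~\ref{prop:ratner} and the uniform continuity of $\varphi$.
\end{proof}

\section{Short vectors}
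\label{sec:short}

\subsection{Polynomial families}
We begin with Theorem~\ref{theo:spreading}. The notation of this subsection is that of its statement.

\begin{proof}[Proof of Theorem~\ref{theo:spreading}]
Let $\mathcal A\subset\mathcal B$ be the set in the hypothesis. Choose $r>ne$ with $(A+1)ne/(r-ne)<\epsilon/2$. Put $J=T^{3\delta}$, where $\delta$ is so small that $J^2\leq T^{1/A}$ and $J^{2r^2}\leq T^{\min(1,\epsilon/2)}$.

First we show that $a$ satisfies the conclusion if there are $q\in\bZ^k$ and distinct integers $j_1,\dots,j_r\in[1,J]$ with $a+j_iq\in\mathcal A$. Let $x_i$ be the vector given at $a+j_iq$, and let $\Delta=\prod_{i<i'}(j_i-j_{i'})$. For integers $c_i$ consider
$$
x(j)=\Delta\sum_{i=1}^rc_ix_i\prod_{i'\neq i}\frac{j-j_{i'}}{j_i-j_{i'}}\in\bZ^n[j].
$$
The condition $\deg x<r-e$ consists of $ne$ linear equations in the $c_i$, with integer coefficients $O(T^{A+1})$. By Siegel's lemma it has a nonzero solution with $c_i=o(T^{\epsilon/2})$. Then $x\neq0$, because $x(j_i)=\Delta c_ix_i$.

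The polynomial $M(a+jq)x(j)$ has degree less than $r$ and vanishes at all $j_i$, so it is zero. The polynomial $\Phi(a+jq)x(j)$ also has degree less than $r$. By Lagrange interpolation, its coefficients are $\ll J^{2r^2}\max|c_i|=o(T^\epsilon)$. Let $x^*$ be the lowest nonzero coefficient of $x(j)$. Comparing lowest coefficients gives $M(a)x^*=0$ and $\|\Phi(a)x^*\|\leq T^\epsilon$.

It remains to find such a line through most $a$. Let $j$ run over the primes in $(J/2,J]$, and let $\mathcal A(j,y)$ be the number of elements of $\mathcal A$ in the class $y\in(\bZ/j)^k$. The large sieve in $k$ variables \cite{Hu68} gives
$$
\sum_jj^k\sum_y\bigl(\mathcal A(j,y)-j^{-k}\#\mathcal A\bigr)^2\ll\#\mathcal B\,\#\mathcal A .
$$
Call a class poor if $\mathcal A(j,y)<\frac12j^{-k}\#\mathcal A$. The proportions of poor classes, summed over $j$, add up to $O(T^\delta)$. So the proportion of $a\in\mathcal B$ that lie in a poor class for at least half of the primes $j$ is $O(T^\delta J^{-1}\log J)$, which is less than $T^{-\delta}$.

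For any other $a$, the number of pairs $(j,q)$ with $a+jq\in\mathcal A$ is $\gg J^{1-k}\#\mathcal A/\log J$. The vector $q$ takes only $O(J^{-k}\#\mathcal B)$ values. So some $q$ occurs with $\gg T^{-\delta}J/\log J$ values of $j$, and this exceeds $r$.
\end{proof}

\subsection{Smooth moduli}
We turn to Theorem~\ref{theo:short}. For regular $g^S$, replacing $g_p$ by $1$ at the small primes changes the minima of $\Lambda_g$ by a factor $T^{o(1)}$, and we do so from now on. Put $\Phi_p=g_p$ at the finite places, and for $0\neq w\in\bigwedge^rV$ let
$$
\sd_g(w)=\sum_v\log\|\Phi_vw\|_v .
$$
Thus $\sd_g(W)$ is the logarithm of the covolume of $\Lambda_g\cap W$ for the norm $\|\Phi_\infty\cdot\|$. We compare it with its generic value
$$
\phi(w)=\sum_{v\in S}\ \operatorname*{mean}_{B_v}\log\|\Phi_vw\|_v+\sum_{p\notin S}\log\|w\|_p+\sum_{\alpha\in\cF}t_\alpha\nu_\alpha(w),
$$
which depends only on the box and on $t$. Both functions differ from the logarithmic height of $w$ by $O(\ell)$. They are submodular, that is,
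$$
\phi(W\cap W')+\phi(W+W')\leq\phi(W)+\phi(W').
$$
Indeed, $\|w\|\,\|w\wedge w'\wedge w''\|\leq\|w\wedge w'\|\,\|w\wedge w''\|$ holds for decomposable vectors at every place, and also for the valuation $\ord_{D_\alpha}$. Let $P$ be the largest convex function on $\{0,\dots,n\}$ with $P(\dim W)\leq\phi(W)$ for all $W$.

\begin{lemm}
\label{lemm:flag}
Fix $\eta>0$ and a pattern that satisfies \eqref{eq:pattern} and has all $Q\leq T^\eta$. Choose $z$ and $g^S$ at random with this pattern.
\begin{enumerate}
\item We always have $\sd_g(w)\leq\phi(w)+o(\ell)$, uniformly in $w$.
\item Outside a negligible set, $\sd_g(W)\geq P(\dim W)-C\eta\ell$ for all $W\subset V$. Here $C$ does not depend on $\eta$.
\end{enumerate}
\end{lemm}

\begin{proof}
For $v\in S$ we have $\|\Phi_vw\|\geq T^{-C}\|w\|$. So truncation changes these norms by a bounded factor, and \eqref{eq:good} applies to them. For $g_p\in C_\fp$ we have
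\begin{equation}
\label{eq:generic}
\|g_pw\|_p\leq p^{m_\alpha\nu_\alpha(w)}\|w\|_p ,
\end{equation}
as one sees by spreading out the finitely many subspaces $\{\nu_\alpha\leq\nu\}$. This proves (1).

Suppose that $w$ has height $T^{O(1)}$. The leading term of $gw$ along $D_\alpha^\circ$ is nonzero, and it stays nonzero modulo all but $O(\ell)$ primes $\fp$. Modulo the other primes it vanishes at a proportion $O(1/p)$ of the points. So for each such $w$, equality holds in \eqref{eq:generic} outside a negligible set of pairs $(\fp,g_p)$.

To prove (2), we reveal $g$ in steps and change $\phi$ accordingly. There is one step for each entry $(\alpha,Q)$ of the pattern. It reveals $(\fp,g_p)$ and replaces $\log\|w\|_p+m_\alpha\nu_\alpha(w)\log Q$ by $\log\|g_pw\|_p$. There are $O(1/\eta)$ further steps, each of which replaces the current cubes by random subcubes that are about $T^\eta$ times shorter. At the end the cubes are so small that the norms vary on them by a bounded factor.

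We obtain submodular functions $\phi_0,\phi_1,\dots$, the first of which is $\phi+o(\ell)$ and the last of which is $\sd_g+O(1)$. Step $k$ lowers every value by at most $M=C\eta\ell$. At a subspace of height $T^{O(1)}$ that is known beforehand, it lowers the value by at most $\epsilon_k$, outside a negligible set. Here $\epsilon_k=O(1)$ for steps of the first kind and $\epsilon_k=O(\sqrt\ell)$ for those of the second, so $\sum\epsilon_k=o(\ell)$.

We claim that, outside a negligible set,
\begin{equation}
\label{eq:induction}
\phi_k(W)\geq P(r)-Mr(n-r)-(\epsilon_0+\dots+\epsilon_k)\qquad(r=\dim W)
\end{equation}
for all $W$. This holds for $k=0$ with a suitable $\epsilon_0=o(\ell)$. Assume it for $k$, and call $W$ tight if the two sides differ by less than $M$. If neither of $W,W'$ contains the other, then the sum of the values of $r(n-r)$ at $W,W'$ exceeds the sum at $W\cap W'$, $W+W'$ by at least $2$. If both were tight, submodularity and the convexity of $P$ would contradict \eqref{eq:induction} for $W\cap W'$ or $W+W'$.

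So the tight subspaces form a flag, and they have height $T^{O(1)}$. Outside a negligible set, the next step lowers each of them by at most $\epsilon_{k+1}$. It lowers the others by at most $M$. This proves \eqref{eq:induction} for $k+1$, and (2) follows.
\end{proof}

The function $P$ takes account of subspaces of large height, while stability concerns fixed subspaces. The subspace theorem bridges the gap.

\begin{lemm}
\label{lemm:subspace}
There is $\rho>0$ such that $P(1)\geq4\rho\ell$ for all large $T$.
\end{lemm}

\begin{proof}
In the expansion $\sum\pi^jF_j$ of a coordinate of $\Phi_vw$, different terms are homogeneous of different multidegrees in $\theta$. Each $F_j$ depends linearly on $w$, and is determined by finitely many of its Taylor coefficients at an algebraic point. Therefore
\begin{equation}
\label{eq:forms}
\operatorname*{mean}_{B_v}\log\|\Phi_vw\|_v=\log\max_j\,a_{vj}|L_{vj}(w)|_v+O(1).
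\end{equation}
Here the $L_{vj}$ are fixed linear forms with algebraic coefficients, and $a_{vj}=T^{O(1)}$ is a monomial in $h$ and the $|\pi_i|_v$.

Consider a sequence $T\ra\infty$ with $t/\ell\ra u\in\Omega$, and a fixed subspace $W\neq0$. Formula \eqref{eq:forms} for $g_v$ in place of $\Phi_v$ shows that $\liminf\phi(W)/\ell\geq\nu_u(W)$. If $W$ is not invariant, this is at least a positive constant, by stability. If $W$ is invariant, then $G$ fixes its Pl\"ucker vector $w$, and $\fg(\bR)$ acts faithfully on $W_\bR$. Hence $\|\Phi_\infty w\|\gg\max(1,h\|\xi\|)$ and $\liminf\phi(W)/\ell\geq c_0$. So there is $\rho>0$, independent of the sequence, with
\begin{equation}
\label{eq:fixed}
\liminf\phi(W)/\ell\geq5\rho\dim W\qquad\text{for each fixed }W.
\end{equation}

Suppose that the lemma fails along our sequence. We may assume that $P/\ell\ra P_\infty$, where $P_\infty(1)\leq4\rho$. Let $r$ be the largest index with $P_\infty(r)=rP_\infty(1)$. By \eqref{eq:fixed} for $W=V$ we have $r<n$, so
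$$
\gamma=P_\infty(r-1)+P_\infty(r+1)-2P_\infty(r)>0 .
$$
For large $T$ the function $P$ has a corner at $r$. Hence $P(r)=\phi(w_T)$ for a primitive integral Pl\"ucker vector $w_T$, of size $T^{O(1)}$.

Choose any pattern as in Lemma~\ref{lemm:flag}, with $\eta$ small compared with $\gamma$, and a point $g$ satisfying both of its conclusions. Let $P_g(j)$ be the minimum of $\sd_g$ on subspaces of dimension $j$. By Minkowski's second theorem and Mahler's theorem on compound lattices, the logarithm of the second minimum of $\bigwedge^r\Lambda_g$ is
$$
P_g(r-1)+P_g(r+1)-P_g(r)+O(1)\geq P(r)+\tfrac23\gamma\ell .
$$
By Lemma~\ref{lemm:flag}(1), it follows that
\begin{equation}
\label{eq:gap}
\phi(w)\geq\phi(w_T)+\gamma\ell/2\qquad\text{for all }w\in\textstyle\bigwedge^rV\setminus\bQ w_T .
\end{equation}

Let $E\subset\bigwedge^rV$ be a minimal subspace that contains $w_T$ for infinitely many $T$, and pass to these $T$. Suppose that $e=\dim E\geq2$. By minimality, $\nu_\alpha(w_T)$ is the largest value of $\nu_\alpha$ on $E$ for large $T$. So \eqref{eq:gap} remains true on $E$ when the terms $t_\alpha\nu_\alpha$ are removed from $\phi$.

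Along a subsequence the ordering of the $a_{vj}$ is constant. We may then keep in \eqref{eq:forms} only $e$ forms at each $v$, linearly independent on $E$. Minkowski's second theorem on $E$ now gives
$$
\Bigl(\prod_{v\in S}\max_ja_{vj}|L_{vj}(w_T)|_v\Bigr)^{e}\ll T^{-\gamma/2}\prod_{v,j}a_{vj},
\qquad\text{so}\qquad\prod_{v,j}|L_{vj}(w_T)|_v\leq\|w_T\|^{-c}.
$$
By the subspace theorem of Schmidt and Schlickewei (\cite[Section 7.2]{BG06}), the solutions of the last inequality lie in finitely many proper subspaces of $E$. This contradicts minimality. Thus $e=1$, and $w_T$ defines a fixed subspace $W$. Then $\lim\phi(W)/\ell=P_\infty(r)\leq4\rho r$, contrary to \eqref{eq:fixed}.
\end{proof}

Fix $\eta$ with $C\eta\leq\rho$, where $C$ is the constant of Lemma~\ref{lemm:flag}. The two lemmas show that for every pattern with all $Q\leq T^\eta$,
\begin{equation}
\label{eq:smooth}
\min_{0\neq w\in\Lambda_g}\|\Phi_\infty w\|\geq T^{3\rho}\quad\text{outside a negligible set.}
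\end{equation}
This proves Theorem~\ref{theo:short} for $\eta$-smooth $g^S$.

\subsection{Arbitrary moduli}
Now assume (R). Let $\fn_\alpha$ be the product of the large primes $\fp$ of $F_\alpha$ that occur in $g^S$. There are only $\ell^{O(1)}$ dyadic ranges for the norms, so we may fix them: $\mathrm N\fn_\alpha\asymp N_\alpha$, where $T^c\leq N_\alpha\leq T^C$. Fix also $z$. We shall place the lattices $\Lambda_g$ in a polynomial family.

Suppose first that $D_\alpha^\circ$ is rational. Choose functions $x_0$ and $y=(y_1,\dots,y_{d-1})$ on $X_{F_\alpha}$ such that $x_0$ is an equation for $D_\alpha^\circ$ and $y$ restricts to a birational map from $D_\alpha^\circ$ to affine space. We may assume that $D_\alpha^\circ$ was chosen so small that $(x_0,y)$ is \'etale along it and identifies it with an open set $\{\Pi(y)\neq0\}$. The matrix of $g$ on $V$ is then a Laurent series in $x_0$ with coefficients in $\mathcal O_{F_\alpha}[y,1/\Pi]$, after inverting finitely many primes.

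Let $e$ bound the pole orders of $g^{\pm1}$. Truncate the series after the term $x_0^e$, and multiply by $x_0^e$, by a power of $\Pi$ and by an integer. We obtain a polynomial matrix $M_\alpha$ over $\mathcal O_{F_\alpha}$ such that
$$
\|g_pw\|_p=|x_0|_p^{-e}\,\|M_\alpha(x_0,y)w\|_p\qquad(g_p\in C_\fp).
$$
The coordinates identify $C_\fp$ with $\{|x_0|_p=p^{-m_\alpha},\ y\in\bZ_p^{d-1},\ |\Pi(y)|_p=1\}$, and $\mu_p$ with a multiple of Haar measure. If $D_\alpha^\circ$ is only stably rational, we multiply $X$ by an affine space and give $g_p$ additional, uniformly distributed, integral coordinates. Nothing else changes.

For each ideal $\fn_\alpha$ choose $\varpi_\alpha\in\mathcal O_{F_\alpha}$ such that $(\varpi_\alpha)\fn_\alpha^{-1}$ is an integral ideal of bounded norm and all conjugates of $\varpi_\alpha$ are $O(N_\alpha^{1/[F_\alpha:\bQ]})$. At the primes of $\fn_\alpha$ write $x_0=\varpi_\alpha^{m_\alpha}y_0$. Let $\mathsf n$ be the product of $\prod_\alpha(\mathrm N\fn_\alpha)^{em_\alpha}$ with a fixed $S$-unit of size $T^{O(1)}$ that clears the denominators of $\Lambda_g$ at the primes of $S$. Up to bounded index, $\mathsf n\Lambda_g$ consists of the $w\in\Lambda_0$ for which there are $w_\alpha\in V(\bZ)\otimes\mathcal O_{F_\alpha}$ with
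\begin{equation}
\label{eq:system}
M_\alpha(\varpi_\alpha^{m_\alpha}y_0,y)\,w=\varpi_\alpha^{2em_\alpha}w_\alpha\qquad(\alpha\in\cF).
\end{equation}
Here $\Lambda_0\subset V(\bZ)$ depends only on $g_S$, and each $\alpha$ has its own variables $(y_0,y)$. These matter only modulo $\fn_\alpha^{2em_\alpha}$, so we may take them to be rational integers in $[1,T^C]$.

Thus \eqref{eq:system} is a system as in Theorem~\ref{theo:spreading}. Its unknowns are the coordinates of $(w,w_\alpha)$. Its parameter $a$ consists of the coordinates of all $\varpi_\alpha,y_0,y$, and ranges over a box $\mathcal B$ with sides at least $T^c$. A nonzero solution has $w\neq0$ when no $\varpi_\alpha$ vanishes. By \eqref{eq:local}, a tuple $(\fn_\alpha)$ has probability at most $T^{o(1)}/\prod N_\alpha$. Hence a subset of $\mathcal B$ of density $\vartheta$ accounts for a set of $g^S$ of probability at most $T^{o(1)}\vartheta$.

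Now choose one pattern of bounded length, with all $Q$ between $T^c$ and $T^\eta$, whose ideals satisfy $\mathrm N\fn_\alpha\asymp N_\alpha$. By the prime ideal theorem, this pattern accounts for a subset of $\mathcal B$ of density $T^{-o(1)}$. By \eqref{eq:smooth}, for $z$ outside a negligible set, at least half of the $g^S$ with this pattern have first minimum at least $T^{3\rho}$.

Take such a $z$, and apply Theorem~\ref{theo:spreading} with $\epsilon=\rho/2$ and with $\Phi$ a constant multiple of the map $(w,w_\alpha)\mapsto\Phi_\infty w$. The scale $\mathsf n$ varies only by a bounded factor, and all relevant solutions have size $T^{O(1)}$. Suppose that the parameters of lattices $\Lambda_g$ with first minimum at most $T^{2\rho}$ had density at least $T^{-\delta}$. Then the first minimum would be $O(T^{5\rho/2})$ outside a set of parameters of density $T^{-\delta}$. This contradicts the previous paragraph.

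So the first minimum exceeds $T^{2\rho}$ outside a set of $g^S$ of probability $T^{-\delta+o(1)}$. This completes the proof of Theorem~\ref{theo:short}. \qed

\section{Asymptotic volume of height balls}
\label{sec:volume}

\subsection{Volumes}
By \eqref{eq:local}, for small $s_\alpha>0$ we have
$$
\int\exp\Bigl(-\sum_{\alpha\in\cF}s_\alpha t_\alpha\Bigr)\rd\mu^S=E(s)\prod_{\alpha\in\cF}\zeta_{F_\alpha}(1+m_\alpha s_\alpha),
$$
where $E$ is continuous and positive at $0$. Put $\tau^S=E(0)\prod_\alpha m_\alpha^{-1}\operatorname{Res}_{s=1}\zeta_{F_\alpha}$. By the continuity theorem for Laplace transforms, the image of $\ell^{-\#\cF}\mu^S$ under $(t_\alpha/\ell)$ converges to $\tau^S$ times Lebesgue measure on the positive orthant.

For $v\in S$, formula \eqref{eq:chart} shows that the image of $\ell^{-b_v}\mu_v$ under $g\mapsto((t_i/\ell),g)$ converges to $\sum_{(A,Z)}\mathrm du_A\otimes\tau_{A,Z}$, the sum being over the faces at $v$ with $\#A=b_v$. Here $\tau_{A,Z}$ is a finite nonzero measure on $Z(\bQ_v)$, the residue measure of \cite{CT10}. It gives no mass to the other boundary components.

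Fix an auxiliary prime $q\notin S$. For a face $\fA$ put
$$
\tau_\fA=\tau^S\cdot\prod_{v\in S}\tau_{A_v,Z_v}\times\frac{\mu_q}{\mu_q(\cC_q)},
$$
and let $\tau(\fA)$ be its total mass. We consider weights
$$
w_T(g)=\mathbf 1_\cC(g)\,\beta(\log\sH(g)-\ell)\,\psi(t(g)/\ell)\,\chi(g_S,g_q).
$$
Here $\beta\in C_c(\bR)$ and $\psi\in C_c(\bR_{>0}^I)$. The function $\chi$ is continuous on $\prod_{v\in S\cup\{q\}}X(\bQ_v)$, locally constant in the finite variables, and supported where $g_v$ is near $Z_v$ for $v\in S$.

A \emph{core} of $\fA$ is the set of $g\in\cC$ such that $|\log\sH(g)-\ell|\leq C$, the point $t(g)/\ell$ lies in a fixed compact subset of $\bR_{>0}^I$, and, for $v\in S$, the point $g_v$ is near $Z_v$ and has $t_i\leq C$ for all $i\notin A_v$.

\begin{prop}
\label{prop:volume}
We have
$$
\int w_T\rd g=\Bigl(\int_\bR\beta(x)e^x\rd x\int_{\Sigma_\fA}\psi\rd\sigma\int\chi\rd\tau_\fA+o(1)\Bigr)T\ell^{b-1}.
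$$
The ball $\mathsf B(T)=\{g\in\cC\mid\sH(g)\leq T\}$ has volume $V(T)\sim\sum_\fA\sigma(\Sigma_\fA)\tau(\fA)\,T\ell^{b-1}$. For every $\epsilon>0$ there are cores, one for each face, that contain all but $\epsilon T\ell^{b-1}$ of the rational points of $\mathsf B(T)$ for large $T$. We may require that $t/\ell$ avoid a given closed cone of measure zero on these cores.
\end{prop}

\begin{proof}
Since $\mathrm dg=\sH\rd\mu$, we must estimate the $\mu$-measure of the window $\log\sH=\ell+O(1)$. Use a partition of unity by charts at the places of $S$.

Suppose that at some $v$ the chart meets fewer than $b_v$ components of $D$. The region $\log\sH\leq2\ell$ then has measure $O(\ell^{b-1})$. The window has measure $o(\ell^{b-1})$, because the limit measures above give no mass to the hyperplane $\sum\lambda_iu_i=1$.

Otherwise the chart at $\infty$ contains a component $i_0$ of $D$. We integrate first over the radial variable $-\log|x_{i_0}|$. The result is bounded. When this variable is large, the result is $\lambda_{i_0}^{-1}\int\beta(x)e^x\rd x$ times the value of the remaining factors, up to $o(1)$. The limit measures above, applied to the other $b-1$ coordinates, give the first formula.

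The same computation shows that the window has measure $O(\ell^{b-1})$, and that an arbitrarily small part of it lies outside suitable cores. Summing over windows gives $V(T)$. The statement on rational points follows from Lemma~\ref{lemm:invariant}, since $\mathcal U$ preserves the strata and changes $\log\sH$, $t_i$ and $t_\alpha$ by bounded amounts.
\end{proof}

\subsection{Counting}
We treat the stable and the unstable parts of the cores separately.

\begin{prop}
\label{prop:count}
Suppose that $\psi$ is supported on stable points, and that $\chi$ vanishes near the boundary components outside $A_v$ for $v\in S$. If \textnormal{(R)} holds, then
$$
\sum_{\gamma\in G(\bQ)}w_T(\gamma)=\int w_T\rd g+o(T\ell^{b-1}).
$$
In general this holds after multiplying $w_T$ by the indicator function of the $\eta$-smooth adeles, for some $\eta>0$.
\end{prop}

\begin{proof}
Let $\Omega$ be a compact stable neighborhood of the support of $\psi$. By a partition of unity we write $w_T\rd g$ as a sum over $\ell^{O(1)}$ boxes, which use finitely many cubes $B_v$. On each box it is $T\rd z\rd\mu^S$ times a bounded density. As a function of $z_\infty$, this density is supported in the interior of $B_\infty$ and is equicontinuous.

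Since $h\ra0$, we may replace $\varphi$ in $\int w_T\varphi\rd g$ by its average along the segments of Corollary~\ref{coro:equi}. The irregular $g^S$ contribute $o(T\ell^{b-1})$, as one sees by integrating first over the places of $S$. So do the negligible sets. Therefore
$$
\int_{G(\bA)}w_T(g)\varphi(g)\rd g=\int w_T\rd g\int\varphi\rd g+o(T\ell^{b-1}).
$$

Now we smooth as in \cite{EM93}, but on the left. Shrink $\sK$ so that it preserves $\chi$. Take $\varphi(g)=\sum_\gamma\varphi_0(g\gamma)$, where $\varphi_0\geq0$ is $\sK$-invariant, has integral one, and is supported in $U\times\sK$ for a small neighborhood $U$ of $1$ in $G(\bR)$. The left side becomes
$$
\sum_{\gamma\in G(\bQ)}\int\varphi_0(k)\,w_T(k\gamma)\rd k .
$$
By Lemma~\ref{lemm:invariant} and Proposition~\ref{prop:volume}, only $O(T\ell^{b-1})$ points $\gamma$ contribute, and $w_T(k\gamma)-w_T(\gamma)$ tends to zero uniformly as $U$ shrinks. The condition of $\eta$-smoothness is invariant under $G(\bR)\times\sK$, so the argument applies in both cases.
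\end{proof}

\begin{lemm}
\label{lemm:unstable}
Let $f\in\bQ[G]$ be nonconstant. There is a finite set $\Theta_f\subset\bQ$ with the following property. Let $O\subset\bR_{>0}^I$ be an open cone on which $\nu_u(f)$ is linear and $\leq0$. If $\gamma\in G(\bQ)$ lies in a core on which $t/\ell$ stays in a compact subset of $O$, and $T$ is large, then $f(\gamma)\in\Theta_f$.
\end{lemm}

\begin{proof}
On $O$ the function $\nu_u(f)$ is either negative or identically zero. In the first case $\prod_v|f(\gamma)|_v\ll T^{-c}$, so $f(\gamma)=0$.

In the second case each term in the definition of $\nu_u(f)$ vanishes on $O$, since the terms are linear in separate variables. So $f$ is regular on $X\setminus D$. For $p\notin S$ it is therefore bounded on $\cC_p$, and bounded by $1$ for almost all $p$. Let $v\in S$. By the maximality of $A_v$, no other component of $D$ meets the compact set $Z_v(\bQ_v)$. Near this set $f$ is a combination, with bounded coefficients, of monomials of nonnegative weight for $u\in O$. Hence $|f(\gamma)|_v$ is bounded by a constant independent of the core. Only finitely many rational numbers satisfy all these bounds.
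\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The upper bound in (2) follows from Lemma~\ref{lemm:invariant} and Proposition~\ref{prop:volume}.

Let $O$ be a nonempty open cone of stable points, and let $G^\circ$ be any dense open subset of $G$. Take nonnegative weights with $\psi$ supported in $O$ and $\chi$ supported where $g_q\in G^\circ(\bQ_q)$. For fixed $\eta$, the probability that $g^S$ is $\eta$-smooth and that $(t_\alpha/\ell)$ lies in a given open cube of the positive orthant is $\gg1$. To see this, prescribe for each $\alpha$ a fixed number of primes in a suitable range $[T^{a},T^{a'}]$ with $a<a'\leq\eta$, forbid all other primes above $T^\epsilon$ for a small $\epsilon$, and use \eqref{eq:local} and Mertens' theorem. The same holds with $g_q$ restricted to a fixed set of positive measure. By Proposition~\ref{prop:count}, there are $\gg T\ell^{b-1}$ points of $G^\circ(\bQ)\cap\mathsf B(T)$ in a core over $O$.

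Comparing this with Lemma~\ref{lemm:unstable} shows that, for each nonconstant $f$, we have $\nu_u(f)>0$ at almost every stable $u$. Conversely, if $\nu_u(f)>0$ for all nonconstant $f$, then $u$ is stable, because $\nu_u(w)\geq\nu_u(f)$ for every nonzero coordinate $f$ of $gw$. Hence $\alpha(\fA)$ is the measure of the stable part of $\Sigma_\fA$. The lower bound in (2) follows.

For each face, and each of the finitely many functions $\nu_u(W)$ with $W$ not invariant, choose a nonconstant coordinate $f$ of the corresponding map $g\mapsto gw$. Let $\mathcal Y$ be the union of the sets $f^{-1}(\Theta_f)$. Outside a closed cone of measure zero, every point $u$ is either stable or lies in a cone $O$ as in Lemma~\ref{lemm:unstable} for one of these $f$. The latter part of the cores contains no point of $G^\circ(\bQ)$ for large $T$.

Under (R), Propositions~\ref{prop:volume} and~\ref{prop:count} count the rational points in the stable part. Those outside $G^\circ$ contribute $o(T\ell^{b-1})$, since $(G\setminus G^\circ)(\bQ_q)$ has $\mu_q$-measure zero. Approximating the sharp conditions by weights and enlarging the cores, we obtain (1).
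\end{proof}

\section{Generalizations}
\label{sec:general}

\subsection{Other line bundles}
Let now $\lambda_\alpha>0$ be arbitrary, and put
$$
a=\max_\alpha\frac{\kappa_\alpha-1+1/m_\alpha}{\lambda_\alpha}.
$$
Call $\alpha$ critical if it attains the maximum. Suppose that $a>0$. Define $\cF$, the faces, $b$, $\alpha(\fA)$ and $\tau(\fA)$ as before, for the height $\sH^a$ and using only the critical components.

\begin{theo}
\label{theo:general}
Suppose that some critical component of $D$ has a real point, and that \textnormal{(R)} holds for the critical components outside $D$. Suppose also that for every face and almost every $u$, either $\nu_u(f)>0$ for all nonconstant $f$, or $\nu_u(f)<0$ for some $f$. Then $V(T)\asymp T^a(\log T)^{b-1}$ and
$$
\frac{N(G,T)}{V(T)}\ra\frac{\sum_\fA\alpha(\fA)\tau(\fA)}{\sum_\fA\sigma(\Sigma_\fA)\tau(\fA)}\qquad\text{as }T\ra\infty .
$$
\end{theo}

\begin{proof}
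Replace $\sH$ by $\sH^a$. The noncritical components have positive exponents in \eqref{eq:chart}, and contacts with them belong to the third term of \eqref{eq:local}. So their contribution to $\log\sH$ is bounded outside an arbitrarily small part of the ball, and we add such a bound to the definition of a core. The critical components of $D$ have $\kappa_i>1$, which is what Lemma~\ref{lemm:unipotent} needs.

The equality $\lambda_\alpha=\kappa_\alpha-1+1/m_\alpha$ for all $\alpha$ was used only in the second case of Lemma~\ref{lemm:unstable}. By hypothesis we need only the first case. It applies to finitely many left translates of $f$ that span all the others, and these have no common zero on $G$. So the corresponding cores contain no rational point, and the proof of Theorem~\ref{theo:main} goes through with $\mathcal Y=\emptyset$.
\end{proof}

\subsection{Binary forms}
Let $G=\SL_2$ and $X_0=\{\det M=z^2\}\subset\bP^4$, where $g=M/z$. The boundary $E=\{z=0\}$ is $\bP^1\times\bP^1$, and it maps equivariantly onto the flag variety $\bP^1$.

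Any boundary component of any compactification is obtained from $X_0$, over its field of definition, by repeatedly blowing up its center (\cite[Lemma 2.45]{KoM98}). Each center that is blown up is invariant and maps onto the flag variety, so it is a copy of $\bP^1$. Thus all boundary components are rational, and (R) holds.

For an example, let $f$ be a product of $n\geq3$ pairwise nonproportional rational linear forms $e_1,\dots,e_n$. Blow up the disjoint lines $\{z=0,\ Me_k=0\}$ in $X_0$, with exceptional divisors $G_k$. Then blow up the curve on each $G_k$ along which $ge_k$ vanishes, with exceptional divisor $F_k$. The resulting variety $X$ maps onto the orbit closure of $[f]$.

The values of $\kappa$ on $E,G_k,F_k$ are $3,2,1$. For a linear form $e$, the function $ge$ has a simple pole along each of these divisors, except that $ge_k$ has order $0$ along $G_k$ and vanishes simply along $F_k$. Take $S=\{\infty\}$ and $D=E\cup G_1\cup\dots\cup G_n$, with multiplicity one on the $F_k$. The faces are $\{E,G_k\}$, and $b=n+2$.

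Every binary form is a product of linear forms over $\bar\bQ$, so the only inequalities to impose are $\nu_u(e_j)>0$ for $1\leq j\leq n$. They remove disjoint corners from $\Sigma_\fA$, of relative volume $\frac23\cdot2^{1-n}$ for $j=k$ and $\frac13\cdot2^{1-n}$ for $j\neq k$. Theorem~\ref{theo:general} gives, for the log anticanonical height,
$$
N(G,T)\sim\Bigl(1-\frac{n+1}{3\cdot2^{n-1}}\Bigr)V(T),\qquad V(T)\asymp T(\log T)^{n+1}.
$$

The ratio $N(G,T)/V(T)$ need not tend to $1$ even when $D$ is the whole boundary. Blow up $G_1\cap F_1$. The new divisor has $\kappa=2$, and $ge_1$ vanishes along it. Give it the coefficient $\lambda=1$, and give all other components $\lambda=3$. It is then the only critical component, and the ratio tends to $0$. So the general statement in Section 5 of the arXiv version of \cite{TT15} requires a stability hypothesis.

\end{document}
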